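\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proofofclaim}{\noindent\emph{Proof of the Claim}:}{\hfill$\Diamond$\medskip}

\newcommand{\Kinf}{K_{\infty}}
\newcommand{\V}{\mathcal V}
\newcommand{\diam}{\operatorname{diam}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Quasi-transitive graphs avoiding a minor: a short proof]{A short proof of the structure theorem for quasi-transitive graphs avoiding a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is quasi-transitive when it has only finitely many vertices up to
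automorphism. Esperet, Giocanti and Legrand-Duchesne proved that a connected,
locally finite, quasi-transitive graph with no infinite clique minor has a
canonical tree-decomposition in which every torso is finite or planar. We give
a short proof of this theorem, in both of its precise forms. The proof uses
neither tangles nor Grohe's quasi-4-connected components. It also does not use
Thomassen's theorem on the quasi-4-connected case, which it reproves. Apart
from standard facts about infinite graphs and nested separations, its only
ingredient is the two paths theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A structure theorem}

Robertson and Seymour \cite{RS03} showed that finite graphs excluding a minor
are glued together, in a tree-like way, from pieces that almost embed in a
surface. Diestel and Thomas \cite{DT99} gave a similar description of the
graphs excluding the countable clique $\Kinf$. These decompositions need not
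respect the symmetries of the graph. For \emph{quasi-transitive} graphs, those
with finitely many vertex orbits, Esperet, Giocanti and Legrand-Duchesne
\cite{EGL24} found a decomposition that has much simpler pieces and is
\emph{canonical}, that is, preserved by all automorphisms.

\begin{theorem}[\cite{EGL24}, see Theorem~\ref{thm:main}]\label{intro:main}
If a connected, locally finite, quasi-transitive graph has no $\Kinf$-minor,
then it has a canonical tree-decomposition in which each torso is finite or
planar.
\end{theorem}

A companion statement controls the adhesion.

\begin{theorem}[\cite{EGL24}, see Theorem~\ref{thm:main2}]\label{intro:main2}
Such a graph also has a canonical tree-decomposition of adhesion at most $3$
whose torsos are minors of the graph, each of them planar or of bounded
treewidth.
\end{theorem}

These results are applied in \cite{EGL24} to the Hadwiger number, to
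accessibility, to finite presentability and to the domino problem. The purpose
of this paper is to give a short proof of both theorems, with all the
additional properties stated there.

\subsection{Overview of the proof of Theorems \ref{intro:main} and \ref{intro:main2}}

The original proof reduces the problem to a theorem of Thomassen \cite{Tho92}
on quasi-4-connected graphs. It applies Tutte's decomposition \cite{DSS95} and
then a canonical decomposition distinguishing the tangles of order~$4$
\cite{CHM22}. Its longest part extends Grohe's analysis of these tangles
\cite{Gro16} to infinite graphs. This yields a possibly infinite matching whose
contraction makes a torso quasi-4-connected, and one must then show that
planarity survives when the matching is uncontracted.

We do not try to make the torsos quasi-4-connected. Consider a finite set $Y$
with three neighbors in an infinite 3-connected graph, and call it \emph{firm}
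if each of these neighbors sends at least two edges to $Y$. Two observations,
each proved in a few lines, replace the theory of tangles of order $4$.
\begin{itemize}
\item The union of two firm sets that touch is firm (Lemma~\ref{lem:firm}). So
the largest firm sets can be cut off canonically.
\item If there is no firm set, then every finite set with three neighbors can
be drawn in a disc, with these neighbors on the boundary
(Lemma~\ref{lem:disc}).
\end{itemize}
We cut along separations of order at most $3$ until no infinite torso has a
firm set, a separator of size at most $2$, or two ends separated by three
vertices. Suppose that such a torso has a thick end and is not planar. We take
many parallel rays in this end and apply the two paths theorem around a
non-planar ball lying between two of them. This theorem gives either two
crossing paths or a plane drawing that omits some pieces with three neighbors.
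The second observation lets us draw the omitted pieces, so the crossing paths
must exist. Using them to permute the rays, we build a $\Kinf$-minor. Finally,
the torsos with no thick end are cut into finite parts.

\subsection{Related work}

We know of no proof of Theorems \ref{intro:main} and \ref{intro:main2} other
than that of \cite{EGL24}. Carmesin and Kurkofka \cite{CK23} suggested that
their canonical decomposition of 3-connected graphs might offer another
approach. We do not use that decomposition, but firmness is a one-sided version
of the degree condition in their tri-separations, and it plays the role of the
fences in \cite{Gro16,EGL24}. MacManus \cite{Mac26} recently deduced from
\cite{DT99} that a connected, locally finite, quasi-transitive graph
quasi-isometric to a $\Kinf$-minor-free graph is quasi-isometric to a planar
graph. There the hypothesis and the conclusion are both weaker.

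What is new here is the pair of observations above and the way they combine
with the two paths theorem. The idea of turning non-planarity into a
$\Kinf$-minor by repeatedly crossing rays is due to Thomassen \cite{Tho92}. Ray
graphs, long unbranched paths in them, and the rerouting of rays are taken from
Bowler et al.\ \cite{BEE23}. Lemmas \ref{lem:finite}, \ref{lem:torso},
\ref{lem:refine}, \ref{lem:ends} and \ref{lem:clique} and
Proposition~\ref{prop:thin} are known results or variants of known results. We
credit them where they appear and include their proofs, so that no part of the
difficulty is left to a citation. We do not recover the extension of Grohe's
decomposition to locally finite graphs, which is a by-product of \cite{EGL24}.

\subsection{Organization of the paper}

Section~\ref{sec:prel} fixes the terminology and states the classical results
we use. In Section~\ref{sec:td} we construct a decomposition of adhesion at
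most~$3$, without assuming that a minor is excluded. In
Section~\ref{sec:struct} we analyze its torsos and prove the two theorems.

\section{Preliminaries}\label{sec:prel}

\subsection{Graphs}

Graphs are simple, and $[n]:=\{1,\dots,n\}$. For $X\subseteq V(G)$, the set
$N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and
$N[X]:=X\cup N(X)$. The ball of radius $r$ around $v$ is $B_r(v)$. The distance
$d$ and the diameter $\diam X$ are measured in $G$. A graph is \emph{locally
finite} if all its degrees are finite. A \emph{$\Kinf$-minor} is given by an
infinite family of disjoint, connected, pairwise adjacent vertex sets.

\subsubsection*{Planarity}
A countable graph is planar if all its finite subgraphs are. We use the
following form of the two paths theorem. It is \cite[Theorem~1]{Tho80}, applied
to an edge-maximal supergraph without the two paths; see also \cite{Sey80}.

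\begin{theorem}[\cite{Sey80,Tho80}]\label{thm:2paths}
Let $a,b,a',b'$ be distinct vertices of a finite graph $F$ that does not
contain an $a$--$b'$ path and a $b$--$a'$ path disjoint from each other. Then
there are a plane graph $F_0$ containing $a,b,a',b'$ and a possibly empty set
$A_f$ for each triangular face $f$ of $F_0$, such that
\begin{itemize}
\item $V(F)$ is the disjoint union of $V(F_0)$ and the sets $A_f$;
\item every edge of $F$ with both endpoints in $V(F_0)$ is an edge of $F_0$;
\item $N_F(A_f)$ is contained in the set $S_f$ of the three vertices of $f$.
\end{itemize}
\end{theorem}

\subsubsection*{Rays and ends}
Let $G$ be connected and locally finite. A \emph{ray} is a one-way infinite
path, and its subrays are its \emph{tails}. Two rays belong to the same
\emph{end} if infinitely many disjoint paths join them. For each finite set
$X$, the rays of an end $\omega$ have tails in a single component of $G-X$. We
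say that $\omega$ \emph{lives} in this component, and in any set containing it.
A set $W$ of vertices \emph{accumulates} at $\omega$ if it meets this component
for every finite $X$. The \emph{degree} of $\omega$ is the supremum of the
numbers of disjoint rays in $\omega$, and $\omega$ is \emph{thick} if its
degree is infinite. We need two standard facts. The first is the compactness of
$G$ together with its ends \cite[Chapter~8]{Die17}, and the second is Menger's
theorem for ends \cite{Hal74}.
\begin{itemize}
\item[(E1)] Every infinite set of vertices accumulates at some end. If for each
end $\omega$ we choose a finite set $X_\omega$ and let $Z_\omega$ be the
component of $G-X_\omega$ where $\omega$ lives, then finitely many of the
$Z_\omega$ cover all but finitely many vertices.
\item[(E2)] If $\omega$ has finite degree $p$, then every finite set $X$ can be
separated from $\omega$ by at most $p$ vertices outside $X$.
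\end{itemize}

\subsection{Group actions}

Groups act on graphs by automorphisms, on the right. An action is
\emph{quasi-transitive} if it has finitely many vertex orbits. The stabilizer
of $t$ in a group $\Gamma$ is written $\Gamma_t$.

\medskip

\emph{From now on, $G$ is a connected locally finite graph and $\Gamma$ is a
group acting quasi-transitively on $G$.} Connectedness is also a standing
assumption in \cite{EGL24}.

\section{Tree-decompositions and separations}\label{sec:td}

\subsection{Separations and canonical tree-decompositions}

A \emph{separation} $s=(Y,S,Z)$ is a partition of $V(G)$ into three possibly
empty sets, with no edge between $Y$ and $Z$. Its \emph{sides} are $Y$ and $Z$,
its \emph{separator} is $S$, its \emph{order} is $|S|$, and its \emph{inverse}
is $\bar s:=(Z,S,Y)$. It is \emph{proper} if both sides are non-empty, and
\emph{tight} if each side contains a component $C$ of $G-S$ with $N(C)=S$. In a
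$j$-connected graph, every proper separation of order $j$ is tight.

\begin{lemma}[Thomassen and Woess \cite{TW93}]\label{lem:finite}
For each $k$, every vertex lies in the separator of only finitely many tight
separations of order at most $k$. Hence these separations form finitely many
$\Gamma$-orbits, their separators have bounded diameter, and their finite sides
have bounded size.
\end{lemma}

\begin{proof}
In any graph, two vertices $a,b$ have finitely many minimal separators of size
at most $k$. This follows by induction on $k$: if there is an $a$--$b$ path,
fix one; each such separator $S$ contains a vertex $x$ of this path, and
$S\setminus\{x\}$ is a minimal $a$--$b$ separator once $x$ is deleted. Now if
$(Y,S,Z)$ is tight and $v\in S$, then $S$ is a minimal separator of two
neighbors of $v$, and $G-S$ has finitely many components.
\end{proof}

\subsubsection*{Canonical tree-decompositions}
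A \emph{tree-decomposition} $(T,\V)$ of $G$ consists of a tree $T$ and
\emph{bags} $V_t\subseteq V(G)$, $t\in V(T)$, such that every edge of $G$ lies
in a bag and the nodes whose bags contain a given vertex form a non-empty
subtree. An edge $tt'$ of $T$ has \emph{adhesion set} $S=V_t\cap V_{t'}$. It
induces two mutually inverse \emph{edge-separations} with separator $S$, whose
sides are the unions of the bags in the two components of $T-tt'$, minus $S$.
The \emph{adhesion} is the supremum of the sizes of the adhesion sets. The
\emph{torso} $G_t$ is obtained from $G[V_t]$ by turning the adhesion set of
each edge at $t$ into a clique. A graph has \emph{treewidth} at most $k$ if it
has a tree-decomposition with bags of size at most $k+1$.

We call $(T,\V)$ \emph{$\Gamma$-canonical} if $\Gamma$ acts on $T$ so that
$V_{t\cdot\gamma}=V_t\cdot\gamma$ for all $t$ and $\gamma$. We call it
\emph{$\Gamma$-neat} if moreover its edge-separations are tight and of finite
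order, and every vertex lies in only finitely many bags.

\begin{lemma}[compare \cite{HLMR22,EGL24}]\label{lem:torso}
If $(T,\V)$ is $\Gamma$-neat, then $\Gamma$ has finitely many orbits on $V(T)$
and on $E(T)$. Every torso $G_t$ is connected and locally finite, and
$\Gamma_t$ acts quasi-transitively on it.
\end{lemma}

\begin{proof}
The pairs $(v,t)$ with $v\in V_t$ form finitely many $\Gamma$-orbits. If
$(v,t)$ and $(v',t)$ lie in the same orbit, then $v$ and $v'$ lie in the same
$\Gamma_t$-orbit. Each vertex lies in the adhesion sets of finitely many edges,
and adhesion sets are finite and non-empty. This gives the statement on orbits
and the local finiteness of $G_t$. Finally $G_t$ is connected, because a path
of $G$ that leaves $V_t$ and comes back does so through a single adhesion set.
\end{proof}

\subsubsection*{Nested separations}
Write $(Y,S,Z)\le(Y',S',Z')$ if $Y\subseteq Y'$ and $Z\supseteq Z'$. Taking
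inverses reverses this order. Two separations $s,s'$ are \emph{nested} if $s$
or $\bar s$ is comparable with $s'$; otherwise they \emph{cross}. The usual
construction of a tree from pairwise nested separations gives the following.

\begin{theorem}[{\cite[Lemma 2.7]{EKT22}, see also \cite[Lemma 2.8]{JK25}}]\label{thm:nested}
Let $\mathcal N$ be a $\Gamma$-invariant set of pairwise nested proper
separations of $G$ of finite order, closed under inverses, such that each
vertex lies in the separator of finitely many of them. Then $G$ has a
$\Gamma$-canonical tree-decomposition whose set of edge-separations is
$\mathcal N$ and in which every vertex lies in finitely many bags.
\end{theorem}

We will apply this to tight separations of bounded order. The finiteness
hypothesis then holds by Lemma~\ref{lem:finite}, and the decomposition is
$\Gamma$-neat.

\subsubsection*{Combining canonical tree-decompositions}
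The next lemma is a version of \cite[Proposition~7.2]{CHM22}.

\begin{lemma}\label{lem:refine}
Let $(T,\V)$ be $\Gamma$-neat, let $x\in V(T)$, and let $(T',\V')$ be a
$\Gamma_x$-neat tree-decomposition of $G_x$. Then the nodes in the orbit of $x$
can be replaced by trees so as to obtain a $\Gamma$-neat tree-decomposition of
$G$ with the following properties.
\begin{enumerate}
\item The remaining old nodes keep their torsos. The torso of a new node is
isomorphic to a subgraph of a torso of $(T',\V')$.
\item The edge-separations of $(T,\V)$ are kept. Each edge-separation
$(Y',S,Z')$ of $(T',\V')$ extends to an edge-separation $(Y,S,Z)$ with
$Y'\subseteq Y$ and $Z'\subseteq Z$. All new edge-separations are
$\Gamma$-images of these.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be an edge of $T$ at $x$. Its adhesion set is a finite non-empty clique
of $G_x$, so the nodes of $T'$ whose bags contain it form a finite non-empty
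subtree. The center of this subtree is a node or the midpoint of an edge.
Subdivide every edge of $T'$, giving the new node the adhesion set as its bag,
so that this center becomes a node. Replace $x$ by $T'$ and attach each edge
$e$ to its center. This rule commutes with the action of $\Gamma_x$, so
$\Gamma$ transports it consistently to all nodes in the orbit of $x$. Formally,
the new nodes are the pairs $(t,\gamma)\in V(T')\times\Gamma$, with bag
$V'_t\cdot\gamma$, where $(t\cdot\delta,\gamma)$ is identified with
$(t,\delta\gamma)$ for $\delta\in\Gamma_x$.

The result is a $\Gamma$-canonical tree-decomposition in which every vertex
lies in finitely many bags, and (2) holds by construction. So does (1), since
the old adhesion sets at $x$ are already cliques of $G_x$. It remains to see
that the separations $(Y,S,Z)$ in (2) are tight. By tightness of $(T,\V)$, the
endpoints of any edge of $G_x$ are joined by a path of $G$ with no inner vertex
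in $V_x$. Hence a component of $G_x-S$ with neighborhood $S$ lies in a
component of $G-S$ with neighborhood $S$.
\end{proof}

\subsection{Separating the ends}

The following lemma is a special case of results in \cite{CHM22,CK24}. The
proof minimizes crossing numbers, as in Dunwoody and Kr\"on \cite{DK15}, in the
one-step form given by Carmesin and Kurkofka \cite{CK24}.

\begin{lemma}\label{lem:ends}
For each $k$, there is a $\Gamma$-neat tree-decomposition of $G$ of adhesion at
most $k$ such that every edge-separation has two infinite sides, and no
separation of order at most $k$ has infinitely many vertices of the same bag on
both sides.
\end{lemma}

\begin{proof}
For two ends $\alpha,\beta$ that live in different sides of some separation of
order at most $k$, let $\mathcal S_{\alpha\beta}$ be the set of such
separations of minimum order. By minimality they are tight. Let $\mathcal S$ be
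the union of all the sets $\mathcal S_{\alpha\beta}$, and let $c(s)$ be the
number of members of $\mathcal S$ that cross $s$.

We first check that $c$ is finite on $\mathcal S$. Let $\ell$ bound the
diameters of the separators, and let $s=(Y,S,Z)$ and $s'=(Y',S',Z')$ be members
of $\mathcal S$ with $d(S,S')>\ell$. Each separator lies in a ball that avoids
the other, so up to inverses $S\subseteq Y'$ and $S'\subseteq Y$. Then
$Z\cap Z'$ has no neighbors, so it is empty, and $\bar s\le s'$. Thus every
member of $\mathcal S$ crossing $s$ has a separator vertex within distance
$\ell$ of $S$, and Lemma~\ref{lem:finite} applies.

For any $s=(Y,S,Z)$ and $s'=(Y',S',Z')$, let $s\wedge s'$ be the separation
with sides $Y\cap Y'$ and $Z\cup Z'$, and $s\vee s'$ the one with sides
$Y\cup Y'$ and $Z\cap Z'$. Their orders add up to $|S|+|S'|$.

\begin{claim}\label{cl:cross}
If $s,s'\in\mathcal S$ cross, then $c(s\wedge s')+c(s\vee s')<c(s)+c(s')$.
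\end{claim}

\begin{proofofclaim}
Say that $u$ is \emph{below} $s$ if $u\le s$ or $\bar u\le s$, and define
\emph{above} similarly. A separation below $s$ or $s'$ is below $s\vee s'$, and
one above $s$ or $s'$ is above $s\wedge s'$. Suppose that $u$ is below both,
say with $u\le s$. Then $u\le s'$, as $\bar u\le s'$ would give
$\bar{s}'\le u\le s$. So $u$ is also below $s\wedge s'$. Symmetrically, a
separation above both is above $s\vee s'$. Hence each $u\in\mathcal S$
contributes no more to the left-hand side than to the right-hand side, and
$u=s$ contributes only to the right-hand side.
\end{proofofclaim}

Let $\mathcal N$ consist of the separations that minimize $c$ in some
$\mathcal S_{\alpha\beta}$. Suppose that $s,s'\in\mathcal N$ cross, where $s$
minimizes $c$ in $\mathcal S_{\alpha\beta}$ and $s'$ minimizes $c$ in
$\mathcal S_{\alpha'\beta'}$. If each of $s,s'$ separates both pairs of ends,
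then they have the same order and $c(s)=c(s')$, so we may take
$\{\alpha',\beta'\}=\{\alpha,\beta\}$. Otherwise, say, $\alpha$ and $\beta$
live in the same side of $s'$, and one of $\alpha',\beta'$ lives in the other.
In both cases, after renaming the ends and taking inverses, $\alpha$ lives in
$Y\cap Y'$ and $\alpha'$ lives in $Z\cap Z'$. Then $s\wedge s'$ separates
$\alpha$ from $\beta$, and $s\vee s'$ separates $\alpha'$ from $\beta'$.
Comparing orders gives $s\wedge s'\in\mathcal S_{\alpha\beta}$ and
$s\vee s'\in\mathcal S_{\alpha'\beta'}$. This contradicts Claim~\ref{cl:cross}
and the choice of $s$ and $s'$.

So Theorem~\ref{thm:nested} applies to $\mathcal N$. If a separation of order
at most $k$ had infinitely many vertices of a bag $V_t$ on both sides, then by
(E1) this bag would accumulate at two ends separated by a member of
$\mathcal N$. This is impossible, as $V_t$ avoids one side of each
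edge-separation.
\end{proof}

\subsection{Separations of order at most 3}

Let $j\in[3]$. A finite non-empty set $Y\subseteq V(G)$ is \emph{$j$-firm} if
$|N(Y)|=j$ and every vertex of $N(Y)$ has at least $j-1$ neighbors in $Y$. The
second condition is automatic for $j\le2$. A $3$-firm set has at least two
vertices.

\begin{lemma}\label{lem:firm}
Let $G$ be infinite and $j$-connected. If $Y$ and $Y'$ are $j$-firm and $Y$
meets $N[Y']$, then $Y\cup Y'$ is $j$-firm.
\end{lemma}

\begin{proof}
Every finite non-empty set has at least $j$ neighbors. Put
$W:=(N[Y]\cap N[Y'])\setminus(Y\cap Y')$. If $Y\cap Y'\ne\emptyset$, then $W$
contains $N(Y\cap Y')$. Otherwise $W$ contains a vertex of $Y\cap N(Y')$
together with $j-1$ of its neighbors in $Y'$. In both cases $|W|\ge j$, and
inclusion--exclusion gives
\[ |N(Y\cup Y')|=|N(Y)|+|N(Y')|-|W|\le j. \]
So equality holds. Each vertex of $N(Y\cup Y')$ lies in $N(Y)$ or in $N(Y')$,
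and thus has at least $j-1$ neighbors in $Y\cup Y'$.
\end{proof}

We say that $G$ is \emph{reduced} if it is infinite and 3-connected, has no
separation of order $3$ with two infinite sides, and has no $3$-firm set.

\begin{lemma}\label{lem:disc}
Let $G$ be reduced, and let $Y$ and $S$ be disjoint finite sets of vertices
with $|S|=3$ and $N(Y)\subseteq S$. Then $G[Y\cup S]$ can be drawn without
crossings in a closed disc with $S$ on the boundary.
\end{lemma}

\begin{proof}
We use induction on $|Y|$, the case $Y=\emptyset$ being clear. If
$Y\neq\emptyset$, then $N(Y)=S$. As $Y$ is not $3$-firm, some $v\in S$ has a
unique neighbor $y$ in $Y$. Apply the induction hypothesis to $Y\setminus\{y\}$
and $(S\setminus\{v\})\cup\{y\}$. Place $v$ outside the disc, join it to $y$,
and draw its edges to the other two vertices of $S$, if present, on either side
of $vy$. All of $S$ now lies on the outer face.
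\end{proof}

\begin{example}
Replace each vertex of the hexagonal grid by a triangle, so that the graph
stays cubic. This graph is used in \cite{EGL24}, following \cite{Gro16}, to
show that a decomposition into quasi-4-connected pieces cannot always be
canonical. Each triangle has three neighbors, but each of them sends only one
edge to it. The graph is reduced, and we will not decompose it at all.
\end{example}

A tree-decomposition of $G$ is \emph{$\Gamma$-admissible} if it is
$\Gamma$-neat, its adhesion is at most~$3$, its torsos are minors of $G$, and
its edge-separations of order $3$ have at least two vertices on each side.

\begin{lemma}\label{lem:split}
If $G$ is infinite and not reduced, then it has a $\Gamma$-admissible
tree-decomposition with at least one edge.
\end{lemma}

\begin{proof}
Take $j\in[3]$ maximum such that $G$ is $j$-connected. If some separation of
order $j$ has two infinite sides, we use the decomposition of
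Lemma~\ref{lem:ends} with $k=j$. Otherwise $G$ has a $j$-firm set. For $j=3$
this is because $G$ is not reduced, and for $j\le2$ we can take the finite side
of a proper separation of order $j$. By Lemma~\ref{lem:finite}, the $j$-firm
sets have bounded size. By Lemma~\ref{lem:firm}, those of maximum size are
pairwise disjoint and non-adjacent. So the separations
$(Y,N(Y),V(G)\setminus N[Y])$ that they define are pairwise nested, and we
apply Theorem~\ref{thm:nested} to these separations and their inverses.

In both cases we get a $\Gamma$-neat decomposition with at least one edge. Its
edge-separations have order $j$, and if $j=3$ their sides have at least two
vertices. It remains to show that its torsos are minors of $G$. The sides
facing away from a node $t$ are disjoint from each other and from $V_t$. So it
suffices to find, for each edge-separation $(Y,S,Z)$, a $K_j$-minor of
$G[Y\cup S]$ with one vertex of $S$ in each branch set. For $j\le2$ this
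follows from tightness. Let $j=3$. By Menger's theorem, every vertex of $Y$ is
joined to $S$ in $G[Y\cup S]$ by three paths that share only this vertex. In a
forest at most one vertex has this property, so $G[Y\cup S]$ contains a cycle.
This cycle and three disjoint, possibly trivial, paths from it to $S$ give the
required minor.
\end{proof}

\begin{proposition}\label{prop:decomp}
The graph $G$ has a $\Gamma$-admissible tree-decomposition whose infinite
torsos are all reduced.
\end{proposition}

\begin{proof}
The decomposition with a single bag is $\Gamma$-admissible. By
Lemma~\ref{lem:finite}, only finitely many sets arise as the set of
edge-separations of a $\Gamma$-admissible decomposition. Choose $(T,\V)$ for
which this set is maximal. Suppose that an infinite torso $G_x$ is not reduced.
By Lemma~\ref{lem:torso} we can apply Lemma~\ref{lem:split} to $G_x$ and
$\Gamma_x$, and we insert the result into $(T,\V)$ using
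Lemma~\ref{lem:refine}. The new decomposition is $\Gamma$-admissible, since a
minor of $G_x$ is a minor of $G$. It keeps all old edge-separations. It also
has one with vertices of $V_x$ on both sides, which cannot be an old one. This
contradicts maximality.
\end{proof}

\section{The structure of quasi-transitive graphs avoiding a minor}\label{sec:struct}

\subsection{Main results}

The precise statements are Theorems 4.1 and 4.3 of \cite{EGL24}. As there, a
separation is \emph{degenerate} if its separator is an independent set of size
$3$ and one of its sides is a single vertex.

\begin{theorem}\label{thm:main}
Let $\Gamma$ act quasi-transitively on a connected locally finite graph $G$
with no $\Kinf$-minor. There are an integer $k$ and a $\Gamma$-canonical
tree-decomposition of $G$ with tight edge-separations, in which each torso
$G_t$ either has at most $k$ vertices or is a $3$-connected planar minor of $G$
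on which $\Gamma_t$ acts quasi-transitively.
\end{theorem}

\begin{theorem}\label{thm:main2}
Under the same assumptions, there are an integer $k$ and a $\Gamma$-canonical
tree-decomposition of $G$ of adhesion at most $3$ with no degenerate
edge-separation, in which each torso $G_t$ is a minor of $G$, is acted on
quasi-transitively by $\Gamma_t$, and is planar or has treewidth at most $k$.
\end{theorem}

\subsection{Tools}

Let $\mathcal R$ be a finite set of disjoint rays in one end. Its \emph{ray
graph} \cite{BEE23} has vertex set $\mathcal R$, and two rays $R,R'$ are
adjacent if, for every finite $X$, some $R$--$R'$ path in $G-X$ meets no other
ray of $\mathcal R$. The ray graph depends only on the tails of the rays. We
call $\mathcal R$ \emph{complete} if its ray graph is complete. We record two
consequences of the definition.
\begin{itemize}
\item[(R1)] There is a finite set $X_0$ such that the rays of $\mathcal R$
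visited by any path in $G-X_0$ form, in order, a walk in the ray graph. In
particular the ray graph is connected.
\item[(R2)] Let $\mathcal U$ be a connected set in the ray graph and let
$R,R'\in N(\mathcal U)$ be distinct. For every finite $X$, some $R$--$R'$ path
in $G-X$ meets no ray of $\mathcal R$ outside $\mathcal U\cup\{R,R'\}$. In
particular $N(\mathcal U)$ is a complete set of rays.
\end{itemize}
For (R1), take the union of finite sets witnessing the non-edges. For (R2),
follow a path through $\mathcal U$ in the ray graph, using only tails that
avoid $X$.

The next lemma is a variant of the result of \cite{BEE23} on pebbly ends.

\begin{lemma}\label{lem:clique}
If an end $\omega$ contains complete sets of $n$ rays for all $n$, then $G$ has
a $\Kinf$-minor.
\end{lemma}

\begin{proof}
For $n=0,1,\dots$ we construct disjoint, finite, connected, pairwise adjacent
sets $U_1,\dots,U_n$ and disjoint rays $Q_1,\dots,Q_n\in\omega$, such that
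$Q_i$ meets $U:=U_1\cup\dots\cup U_n$ only in its first vertex $q_i\in U_i$.
The sets $U_i$ only grow with $n$, so in the limit they form a $\Kinf$-minor.

To pass from $n$ to $n+1$, take a complete set $\{R_1,\dots,R_{n+1}\}$ in
$\omega$ that avoids $U$. For all $i,j\in[n]$, choose $n$ disjoint $Q_i$--$R_j$
paths in $G-U$. Let $F$ be the union of these paths, of initial segments of the
$Q_i$ containing their endpoints, and of initial segments of $R_1,\dots,R_n$ so
long that the rest of each $R_j$ avoids $F$. Let $r_j$ be the last vertex of
the segment of $R_j$. Any set of fewer than $n$ vertices misses some $Q_i$,
some $R_j$, and one of the $n$ paths between them. By Menger's theorem, $F$
contains $n$ disjoint paths from $\{q_1,\dots,q_n\}$ to $\{r_1,\dots,r_n\}$.
Replace $Q_i$ by the path starting at $q_i$, continued from its last vertex
$r_j$ along $R_j$. Let $Q_{n+1}$ be a tail of $R_{n+1}$ avoiding $F$.

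Now $\{Q_1,\dots,Q_{n+1}\}$ is complete. For each $i\in[n]$, choose a
$Q_{n+1}$--$Q_i$ path avoiding $U$ and the other rays, and add to $U_i$ the
segment of $Q_i$ up to this path. Let $U_{n+1}$ consist of the interiors of
these paths and a non-empty initial segment of $Q_{n+1}$ containing their
endpoints on $Q_{n+1}$. Finally, shorten the rays accordingly.
\end{proof}

Let $L_1,\dots,L_k$ be disjoint rays, which we call \emph{lanes}. An
\emph{$i$-swap} consists of an $a$--$b'$ path and a $b$--$a'$ path that are
disjoint and have no inner vertex on any lane, where $a$ precedes $a'$ on $L_i$
and $b$ precedes $b'$ on $L_{i+1}$. Two rays that arrive at $a$ and $b$ along
their lanes can use it to exchange lanes.

\begin{lemma}\label{lem:swap}
Let $L_1,\dots,L_k$ be lanes in an end $\omega$, with $k\ge2$. If $G-X$
contains an $i$-swap for every $i\in[k-1]$ and every finite $X$, then $\omega$
contains a complete set of $k$ rays.
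\end{lemma}

\begin{proof}
We grow $k$ disjoint rays, starting one on each lane. A step with index $i$
goes as follows. Beyond everything used so far, reserve an $L_i$--$L_{i+1}$
path avoiding the other lanes; either path of an $i$-swap will do. Further out,
choose an $i$-swap. Extend the two rays currently on $L_i$ and $L_{i+1}$ along
their lanes, past the endpoints of the reserved path, and through the swap.

Perform these steps for $i=1,\dots,k-1$, and repeat this round forever. A round
takes the ray on $L_1$ past all the others and moves each of them down one
lane. So every pair of rays is swapped infinitely often, and is therefore
joined by infinitely many disjoint reserved paths that meet no other ray. Each
ray meets some lane infinitely often, so it belongs to $\omega$.
\end{proof}

\subsection{Graphs with a thick end}

In an infinite quasi-4-connected graph, every proper separation of order $3$
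has a side with a single vertex, so the graph is reduced. The next proposition
therefore contains Thomassen's theorem \cite[Theorem~4.1]{Tho92}.

\begin{proposition}\label{prop:thick}
If $G$ is reduced, has a thick end and has no $\Kinf$-minor, then $G$ is
planar.
\end{proposition}

\begin{proof}
Let $\omega$ be a thick end. By Lemma~\ref{lem:clique}, there is $k\ge2$ such
that $\omega$ contains no complete set of $k$ rays. Suppose that $G$ is not
planar. Then it has a finite non-planar subgraph, so by quasi-transitivity
there is $r$ such that $G[B_r(x)]$ is non-planar for every vertex $x$. By
Lemma~\ref{lem:finite}, there is $m$ such that the finite side of any proper
separation of order $3$ has at most $m$ vertices. Put $h:=r+m+5$.

Take a large finite set $\mathcal R$ of disjoint rays in $\omega$. By (R2),
every connected set in its ray graph has fewer than $k$ neighbors. In
particular the degrees are less than $k$, so by taking $\mathcal R$ large we
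find an induced path as long as we like. This path has fewer than $k$
neighbors, so fewer than $k^2$ of its vertices have a neighbor outside it. We
may thus assume that the ray graph contains an induced path
$R_0R_1\cdots R_{2hk}$ whose inner vertices have degree $2$. We take
$L_i:=R_{2hi}$, $i\in[k]$, as lanes. By Lemma~\ref{lem:swap}, we reach a
contradiction if we find an $i$-swap in $G-X$ for every $i\in[k-1]$ and every
finite $X$.

\medskip

Fix $i$ and $X$. Enlarge $X$ so that it contains the set $X_0$ of (R1) and
meets each ray of $\mathcal R$ in an initial segment. Call the $2h-1$ rays
$R_j-X$ with $2hi<j<2h(i+1)$ the \emph{inner rays}, and let $M$ be the middle
one. By (R1),
\begin{equation}\label{eq:wide}
\text{every path in $G-X$ from $M$ to a lane meets at least $h$ inner rays.}
\end{equation}
By (R2) and (R1), there is an $L_i$--$L_{i+1}$ path $P$ in $G-X$ that meets
every inner ray and no other lane. Let $a\in L_i$ and $b\in L_{i+1}$ be its
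endpoints. Choose a second such path $P'$, disjoint from $P$, whose endpoints
$a'\in L_i$ and $b'\in L_{i+1}$ come after $a$ and $b$. Call $a,b,a',b'$ the
\emph{terminals}. Let $J$ be the subgraph of $G-X$ induced by the terminals and
all vertices that lie on no lane.

Let $\ell$ bound the diameters of the separators of tight separations of $G$ of
order at most $|X|+3$. Choose $x\in M$ so far out that both the ball
$B:=B_{r+m}(x)$ and the tail of $M$ from $x$ are at distance more than $\ell$
from $X$. By \eqref{eq:wide}, $B$ meets no lane, so $B\subseteq V(J)$.

\begin{claim}\label{cl:fan}
Let $W$ be a connected set of $m+1$ vertices of $G$ that meets $B_r(x)$. Then
$J$ contains four paths from $W$ to the terminals that are disjoint outside
$W$.
\end{claim}

\begin{proofofclaim}
Note that $W\subseteq B$. If the claim fails, then by Menger's theorem there is
a set $S\subseteq V(J)\setminus W$ with $|S|\le3$ such that the component $C$
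of $J-S$ containing $W$ contains no terminal.

Let $R$ be an inner ray that avoids $S$. As $P$ and $P'$ both meet $R$, they
contain four paths from the terminals to $R$ that are disjoint outside $R$. One
of them avoids $S$, so $R$ is disjoint from $C$. Hence $C$ meets at most three
inner rays. In particular it avoids one of them, so $\omega$ does not live in
$C$.

Let $Q$ be a path of length at most $r$ from $x$ to $W$. The connected set
$V(Q)\cup C$ meets at most $r+4<h$ inner rays. By \eqref{eq:wide}, no vertex of
$C$ has a neighbor in $G-X$ that lies on a lane. Therefore
$N_G(C)\subseteq S\cup X$.

Let $D\ne C$ be the component of $G-N_G(C)$ where $\omega$ lives. Since
$N_G(D)\subseteq N_G(C)$, the separation $(V(G)\setminus N_G[D],N_G(D),D)$ is
tight and has order at most $|X|+3$. The union of $Q$ and the tail of $M$ from
$x$ is connected and meets both $C$ and $D$, so it meets $N_G(D)$. By the
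choice of $\ell$ and $x$, it follows that $N_G(D)$ avoids $X$, and thus
$N_G(D)\subseteq S$. As $G$ is reduced and $D$ is infinite, the other side of
this separation has at most $m$ vertices. But it contains $W$, a contradiction.
\end{proofofclaim}

There are finitely many sets $W$ as in Claim~\ref{cl:fan}. Let $F$ be a finite
induced subgraph of $J$ containing $B$, the terminals, and four such paths for
each $W$. If $F$ contains an $a$--$b'$ path and a $b$--$a'$ path that are
disjoint, they form an $i$-swap in $G-X$ and we are done. Otherwise, let $F_0$,
$A_f$ and $S_f$ be given by Theorem~\ref{thm:2paths}.

For each triangular face $f$, let $Y_f$ be the union of the components of
$F[A_f]$ that meet $B_r(x)$. Each of these components has at most $m$ vertices.
Indeed, a larger one would contain a set $W$ as in Claim~\ref{cl:fan}, and the
four paths from $W$ would have to meet $S_f$ in four distinct vertices. It
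follows that $N_G[Y_f]\subseteq B$, and so $N_G(Y_f)=N_F(Y_f)\subseteq S_f$. By
Lemma~\ref{lem:disc}, we can draw $Y_f$ and all edges incident with it inside
the face $f$. Doing this for every $f$ extends $F_0$ to a plane graph that
contains $G[B_r(x)]$. This contradicts the choice of $r$.
\end{proof}

\subsection{Graphs with no thick end}

The following result is essentially known; see \cite{Woe89,TW93} and
\cite[Theorem~7.5]{HLMR22}. With Lemma~\ref{lem:ends} at hand, it has a short
proof.

\begin{proposition}\label{prop:thin}
If $G$ has no thick end, then it has a $\Gamma$-neat tree-decomposition whose
bags are finite.
\end{proposition}

\begin{proof}
Let $v$ be a vertex and let $\omega$ be an end, of degree $p$ say. Let $\ell$
bound the diameters of the separators of tight separations of order at most
$p$. By (E2), there is a minimal set $S$ of at most $p$ vertices outside
$B_\ell(v)$ that separates $B_\ell(v)$ from $\omega$. It gives a tight
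separation $(Y,S,Z)$ with $v\in Y$ and $d(v,S)>\diam S$, where $Z$ is the
component of $G-S$ in which $\omega$ lives. By (E1), finitely many of these
sets $Z$ cover all but finitely many vertices. Doing this for one vertex in
each $\Gamma$-orbit, we obtain an integer $k$ and, for every vertex $v$, a
finite set $\mathcal S_v$ of separations $(Y,S,Z)$ of order at most $k$, with
$v\in Y$ and $d(v,S)>\diam S$, whose sides $Z$ cover all but finitely many
vertices.

Let $(T,\V)$ be given by Lemma~\ref{lem:ends} for this $k$, and suppose that
some bag $V_t$ is infinite. Consider a shortest path of $G$ between two
vertices of $V_t$. Consecutive vertices of $V_t$ on it are adjacent or lie in a
common adhesion set, so by Lemma~\ref{lem:finite} their distance is bounded.
Hence for every $n$ there is a shortest path between two vertices
$u_n,w_n\in V_t$ that passes through a vertex $v_n\in V_t$ at distance at least
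$n$ from both. By Lemma~\ref{lem:torso}, after applying elements of $\Gamma_t$
and passing to a subsequence, we may assume that all $v_n$ equal the same
vertex $v$. Passing to a further subsequence, there is
$(Y,S,Z)\in\mathcal S_v$ with $w_n\in Z$ for all $n$.

The part of the path from $v$ to $w_n$ meets $S$. The part from $u_n$ to $v$
does not, since otherwise two vertices of $S$ would be at distance at least
$2d(v,S)>\diam S$. So $u_n\in Y$ for all $n$. Both $Y$ and $Z$ thus contain
infinitely many vertices of $V_t$, contrary to Lemma~\ref{lem:ends}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:main2}}

Let $(T,\V)$ be given by Proposition~\ref{prop:decomp}. It has adhesion at most
$3$, and its edge-separations are tight and non-degenerate. Each torso $G_t$ is
a minor of $G$, so it has no $\Kinf$-minor. By Lemma~\ref{lem:torso}, $G_t$ is
connected and locally finite, and $\Gamma_t$ acts quasi-transitively on it.

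If $G_t$ has a thick end, then it is reduced. It is thus 3-connected, and it is
planar by Proposition~\ref{prop:thick}. If $G_t$ has no thick end, then by
Proposition~\ref{prop:thin} it has a $\Gamma_t$-neat tree-decomposition with
finite bags, and these bags have bounded size by Lemma~\ref{lem:torso}. As $T$
has finitely many orbits of nodes, the bound can be chosen independently of
$t$. This proves Theorem~\ref{thm:main2}.

Now insert these decompositions into $(T,\V)$ using Lemma~\ref{lem:refine},
once for each of the finitely many orbits of nodes whose torso has no thick
end. We obtain a $\Gamma$-neat tree-decomposition whose infinite torsos are
among the 3-connected planar torsos above. By Lemma~\ref{lem:torso}, its finite
torsos have bounded size and each torso is quasi-transitive under the
stabilizer of its node. This proves Theorem~\ref{thm:main}. \qed

\end{document}
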